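\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cont}{\operatorname{Cont}}
\newcommand{\tCont}{\widetilde{\operatorname{Cont}}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}

\title{How far does the Reeb flow go?\\ The diameter of the contactomorphism group in Sobolev metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $W^{s,p}$-norm of the contact Hamiltonian defines a right-invariant metric on the contactomorphism group of a closed contact manifold $M^{2n+1}$, $n\ge1$. For $s=1$ and $p=2$ this is the Riemannian metric of Ebin and Preston. Is the group bounded in these metrics? We prove that its identity component, and even the universal cover, has finite diameter whenever $sp\le n+1$. In particular, the Ebin--Preston diameter is finite for every $M$. The exponent is sharp: if $M$ is orderable, the universal cover has infinite diameter for all $sp>n+1$. On the standard sphere, which is not orderable, the diameter is finite if and only if $(s-1)p<2n+1$.
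\end{abstract}

\tableofcontents

\section{Introduction and main results}

The classical transformation groups of a manifold are the groups of all diffeomorphisms, of volume-preserving diffeomorphisms, of symplectomorphisms and of contactomorphisms. Each carries natural right-invariant Sobolev metrics, and a basic question about these, going back to Shnirelman \cite{Shn} and to Eliashberg and Ratiu \cite{ER}, is whether the diameter is finite. Much is known for the first three groups. This paper treats the fourth.

Let $(M,\xi=\ker\alpha)$ be a closed connected contact manifold of dimension $2n+1\ge3$. We write $\Cont(M)$ for the identity component of its group of smooth contactomorphisms, and $\tCont(M)$ for the universal cover. A contact isotopy $\vp_t$ starting at the identity is determined by its Hamiltonian $h_t=\alpha(\partial_t\vp_t)\circ\vp_t^{-1}$. Throughout, $s\ge0$ and $1<p<\infty$. If $G$ is either of the two groups and $\vp\in G$, we put
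\[
|\vp|_{s,p}=\inf\int_0^1\|h_t\|_{W^{s,p}}\,dt,
\qquad
\diam_{s,p}G=\sup_{\vp\in G}|\vp|_{s,p},
\]
the infimum being over the isotopies that represent $\vp$. The geodesic distance between $\vp$ and $\psi$, which may be degenerate, is $|\psi\vp^{-1}|_{s,p}$. Clearly $\diam_{s,p}\Cont(M)\le\diam_{s,p}\tCont(M)$.

Following Eliashberg and Polterovich \cite{EP00}, $G$ is called \emph{orderable} if the isotopies with non-negative Hamiltonians define a partial order on it (see Section~\ref{sec:order}). Our main result is the following.

\begin{theorem}\label{thm:main}
Let $M$ be a closed connected contact manifold of dimension $2n+1\ge3$, and let $G$ be $\Cont(M)$ or $\tCont(M)$.
\begin{enumerate}
\item If $sp\le n+1$, then $\diam_{s,p}G<\infty$.
\item If $sp>n+1$ and $G$ is orderable, then $\diam_{s,p}G=\infty$. More precisely, the Reeb flow $R^T$ satisfies $|R^T|_{s,p}\ge cT-1$ for some $c>0$ and all $T\ge0$.
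\item If $(s-1)p\ge2n+1$, then $\diam_{s,p}G=\infty$, whether or not $G$ is orderable.
\end{enumerate}
\end{theorem}

Thus an orderable group has finite diameter exactly when $sp\le n+1$. The number $n+1$ enters as the codimension of a Legendrian submanifold. The universal cover is orderable for $\R P^{2n+1}$ and for all cosphere bundles, and $\Cont(M)$ itself is orderable for the cosphere bundle of a closed manifold with infinite fundamental group \cite{EP00,EKP,CN}.

Part 1 has no hypothesis on the topology of $M$ or on $\xi$. Since $n+1\ge2$, it always applies to $s=1$, $p=2$; in dimension three this is the borderline case.

\begin{corollary}\label{cor:EP}
For every closed connected contact manifold of dimension at least three, $\Cont(M)$ and $\tCont(M)$ have finite, positive diameter in the Ebin--Preston metric.
\end{corollary}

Orderability cannot be dropped from part 2. On the sphere, finiteness persists all the way to the exponent of part 3, which is therefore sharp as well.

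\begin{theorem}\label{thm:sphere}
Let $M=S^{2n+1}$, $n\ge1$, with its standard contact structure, and let $G$ be $\Cont(M)$ or $\tCont(M)$. Then $\diam_{s,p}G<\infty$ if and only if $(s-1)p<2n+1$.
\end{theorem}

The contributions of this paper are parts 1 and 2 of Theorem~\ref{thm:main} and the finiteness in Theorem~\ref{thm:sphere}. Part 3 follows from an argument of Bauer and Maor \cite{BM} and is included to complete the picture.

\subsection{Right-invariant metrics on contactomorphism groups}

Arnold \cite{Arn} described the motions of an ideal fluid as geodesics on the group of volume-preserving diffeomorphisms. The contact counterpart of this theory is due to Ebin and Preston \cite{EP15}. Let $R$ be the Reeb field and $X_h$ the contact vector field with $\alpha(X_h)=h$. Their metric is
\[
\int_M\big(|X_h|^2+(Rh)^2\big)\,d\mu .
\]
It is equivalent to $\|h\|_{W^{1,2}}^2$, and equals $\int(h^2+|\nabla h|^2)\,d\mu$ if the Riemannian metric of $M$ is associated to $\alpha$. In that case the geodesic equation is
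\[
\partial_tm+X_hm+(n+2)\,m\,Rh=0,\qquad m=h-\Delta h .
\]
It is the Camassa--Holm equation in dimension one, and it is related to the quasigeostrophic equation in dimension three.

In contact topology the most studied right-invariant metric is Shelukhin's contact Hofer norm \cite{She}. It is obtained from the supremum norm of $h$, and we denote it by $|\cdot|_\infty$.

\subsection{Previous results on the diameter}

Shnirelman \cite{Shn} proved that the volume-preserving diffeomorphisms of the three-dimensional cube form a group of finite $L^2$-diameter. Eliashberg and Ratiu \cite{ER} found that the diameter is infinite for symplectomorphisms of exact symplectic manifolds, and Brandenbursky and Shelukhin \cite{BS} proved the same for the two-sphere. For the full diffeomorphism group of a closed $d$-manifold, with the $W^{s,p}$-norm on vector fields, Bauer and Maor \cite{BM} showed that the diameter is infinite if $(s-1)p\ge d$, and finite on spheres if $(s-1)p<1$.

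For contactomorphisms, the known results concern the contact Hofer norm and conjugation-invariant norms. Shelukhin \cite{She} showed that $|\cdot|_\infty$ is unbounded in a number of cases. On an orderable group one has $|R^T|_\infty=T$, by Hedicke \cite{Hed} and Hedicke and Shelukhin \cite{HS}. Through the Sobolev embedding, this gives part 2 of Theorem~\ref{thm:main} in the smaller range $sp>2n+1$. Hedicke and Shelukhin also proved that $|\cdot|_\infty$ is bounded on isotopies supported away from the skeleton of a page of an open book, and on the whole group if the pages are subcritical. Conjugation-invariant norms are bounded for spheres, by Fraser, Polterovich and Rosen \cite{FPR}, and for open books with flexible pages, by Courte and Massot \cite{CM}.

These upper bounds do not apply to $|\cdot|_{s,p}$, which involves derivatives of $h$ and is not conjugation-invariant. To our knowledge, it was not known for any closed contact manifold of dimension at least three whether the Ebin--Preston diameter is finite.

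\subsection{Ideas of the proofs}

By Giroux's open book theorem, $M$ is covered by two handlebodies, each of which is contracted by a contact flow onto a skeleton of dimension at most $n$. We modify the flows so that they shrink lengths hardly faster than they shrink the contact form. Conjugation by such a flow then decreases $W^{s,p}$-lengths exponentially, while the contraction itself can be performed at bounded total cost. This bounds all isotopies that fix a neighborhood of one skeleton. The device of conjugating by contractions of bounded cost was used in \cite{BM} for diffeomorphisms of a ball, and the corresponding statement for $|\cdot|_\infty$ is in \cite{HS}.

What remains is the cost of moving the skeleton. If $sp\le n+1$, the skeleton has zero capacity and can be moved almost for free. Cut-offs of this kind are familiar from the study of vanishing geodesic distance \cite{EP93,JM}. If $sp>n+1$, the $W^{s,p}$-norm controls the supremum of $h$ on a random copy of the $(n+1)$-dimensional set swept out by the skeleton under the Reeb flow. We show that this supremum already controls the position of the isotopy in the Eliashberg--Polterovich order.

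On the sphere one can contract to a point, but contact dilations are anisotropic, and for $(s-1)p>n+1$ they make a general isotopy \emph{longer}. Hamiltonians that are affine in the Reeb coordinate are an exception. Their flows generate a dense group, which allows us to bound the conjugates of a fixed element. Rybicki's perfectness theorem \cite{Ryb} and the commutator identities of Burago, Ivanov and Polterovich \cite{BIP} then finish the proof.

\subsection{Open questions}

\begin{itemize}
\item For non-orderable manifolds other than spheres we do not determine the diameter in the range $\frac{n+1}p<s<1+\frac{2n+1}p$. Is it always finite on the universal cover? For the contact Hofer norm this is asked in \cite{HS}.
\item In the same range, is $\Cont(\R P^{2n+1})$ bounded? Here only the universal cover is orderable.
\item What is the value of the Ebin--Preston diameter? For associated metrics, does it depend only on the dimension and the volume?
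\end{itemize}

\paragraph{Organization.}
Section~\ref{sec:prelim} collects the analytic and geometric tools. Theorem~\ref{thm:main} and Corollary~\ref{cor:EP} are proved in Section~\ref{sec:closed}, and Theorem~\ref{thm:sphere} in Section~\ref{sec:sphere}. The construction of the handlebodies and an approximation lemma are deferred to the appendices.

\section{Sobolev norms and contact isotopies}\label{sec:prelim}

\subsection{Sobolev estimates}

For non-integer $s$, $W^{s,p}$ is the Sobolev--Slobodeckij space, defined on $M$ by charts and a partition of unity. We refer to \cite{Tri} for its standard properties. In particular, multiplication by a smooth function and composition with a diffeomorphism are bounded operators, uniformly in compact smooth families. We fix an integer $m>s$. The letter $C$ denotes constants that may change from line to line.

The interpolation inequality $\|u\|_{W^{s,p}}\le C\|u\|_{L^p}^{1-s/m}\|u\|_{W^{m,p}}^{s/m}$ has the following consequence. If the support of $u$ has volume at most $v$, and $|\nabla^ju|\le aN^j$ for $0\le j\le m$, where $N\ge1$, then
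\begin{equation}\label{eq:interp}
\|u\|_{W^{s,p}}\le C\,a\,N^s\,v^{1/p}.
\end{equation}
We also use the critical embedding on a closed $d$-manifold (\cite{Pee}; see \cite[Section~2]{BM}):
\begin{equation}\label{eq:critical}
\|u\|_{L^q}\le C\,q^{1-1/p}\,\|u\|_{W^{d/p,p}},\qquad p\le q<\infty,
\end{equation}
with $C$ independent of $q$.

The next two lemmas account for the threshold $sp=n+1$.

\begin{lemma}\label{lem:capacity}
Let $sp\le n+1$. Let $L\subset M$ be a compact set which is a countable union of compact subsets of submanifolds of dimension at most $n$. For every $\delta>0$ there is $\chi\in C^\infty(M)$, equal to $1$ near $L$, with $\|\chi\|_{W^{s,p}}<\delta$.
\end{lemma}

\begin{proof}
First, $C_c^\infty(\R^{n+1}\setminus\{0\})$ is dense in $W^{s,p}(\R^{n+1})$. Otherwise a non-zero distribution supported at the origin would be a bounded functional. Multiplying it by a suitable smooth function, we would find that the Dirac mass is bounded, although $W^{s,p}(\R^{n+1})\not\subset L^\infty$. Subtracting from a bump function a good approximation that vanishes near $0$, we get $u\in C_c^\infty(\R^{n+1})$, equal to $1$ near $0$, with arbitrarily small norm.

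Write $L=\bigcup_{i\ge1}L_i$, where each $L_i$ is compact and lies in the subset $\{x'=0\}$ of a chart with coordinates $(x',x'')\in\R^{n+1}\times\R^n$. Let $\theta$ be a cut-off in this chart, equal to $1$ near $L_i$. The map $u\mapsto\theta\,u(x')$ is bounded from $W^{s,p}(\R^{n+1})$ to $W^{s,p}(M)$; this is clear for integer $s$ and follows by interpolation otherwise. So the lemma holds for each $L_i$.

Now choose $\chi_i$, equal to $1$ near $L_i$, inductively so that
$\|\chi_i\prod_{j<i}(1-\chi_j)\|_{W^{s,p}}<2^{-i}\delta$. By compactness, the function
\[
\chi=1-\prod_{i\le N}(1-\chi_i)=\sum_{i\le N}\chi_i\prod_{j<i}(1-\chi_j)
\]
equals $1$ near $L$ for large $N$.
\end{proof}

Choose contact vector fields $X_1,\dots,X_N$ that span every tangent space of $M$, and let $\gamma_a$ be the time-one flow of $\sum a_iX_i$. On a small closed ball $\Omega\subset\R^N$ about $0$, the map $a\mapsto\gamma_a(x)$ is a submersion for every $x$. By compactness,
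\begin{equation}\label{eq:push}
\int_\Omega u(\gamma_a(x))\,da\le C\int_Mu\qquad\text{for all }x\in M\text{ and }u\ge0 .
\end{equation}

\begin{lemma}\label{lem:trace}
Let $P\subset M$ be a compact set that can be covered by $Cr^{-d}$ balls of radius $r$, for every $r\le1$. If $d<sp$, then
\[
\int_\Omega\max_{\gamma_a(P)}|h|\,da\le C\|h\|_{W^{s,p}}\qquad\text{for all }h\in C^\infty(M).
\]
\end{lemma}

\begin{proof}
By a partition of unity we may assume that $h$ is supported in a fixed compact subset of a chart, on which a cut-off $\theta$ equals $1$. Write $h=\sum_{j\ge0}h_j$ with $h_j=\theta\Delta_jh$, where the $\Delta_j$ are Littlewood--Paley projections. Then $\|\Delta_jh\|_{L^p}\le C2^{-js}\|h\|_{W^{s,p}}$.

Let $C_0$ be a Lipschitz constant for all the $\gamma_a$, and let $H_j(x)$ be the supremum of $|h_j|$ on the ball of radius $C_02^{-j}$ about $x$. The function $\Delta_jh$ is reproduced by convolution with a fixed Schwartz function, rescaled to length $2^{-j}$. Its supremum over balls of comparable radius is therefore dominated by the convolution of $|\Delta_jh|$ with a kernel of bounded $L^1$-norm. Hence $\|H_j\|_{L^p}\le C2^{-js}\|h\|_{W^{s,p}}$.

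Cover $P$ by at most $C2^{jd}$ balls of radius $2^{-j}$, with centers $x_i$. By \eqref{eq:push},
\[
\int_\Omega\max_{\gamma_a(P)}|h_j|^p\,da\le\sum_i\int_\Omega H_j(\gamma_a(x_i))^p\,da\le C\,2^{j(d-sp)}\|h\|^p_{W^{s,p}}.
\]
Apply H\"older's inequality and sum over $j$.
\end{proof}

\subsection{Lengths and order}\label{sec:order}

We write $\vp^h_t$ for the isotopy generated by $h_t$, and $\vp^h$ for the element of $G$ that it represents. Concatenating and reversing paths shows that $|\vp\psi|\le|\vp|+|\psi|$ and $|\vp^{-1}|=|\vp|$, both for $|\cdot|_{s,p}$ and for $|\cdot|_\infty$. An element is \emph{supported in} an open set if it is generated by a Hamiltonian supported in a fixed compact subset of that set.

If $\psi$ is a contact embedding with $\psi^*\alpha=e^g\alpha$ and $h$ is compactly supported in its domain, put $\psi_*h=(e^gh)\circ\psi^{-1}$, extended by zero. This Hamiltonian generates $\psi\vp_t^h\psi^{-1}$. In $\tCont(M)$, the conjugate $\sigma\vp^h\sigma^{-1}$ is generated by $\sigma_*h$, where we also write $\sigma$ for the underlying contactomorphism. It depends only on the restriction of $\sigma$ to a neighborhood of the support of $h$. Finally,
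\begin{equation}\label{eq:difference}
(\vp_t^h)^{-1}\vp_t^k\quad\text{is generated by}\quad\big((\vp_t^h)^{-1}\big)_*(k_t-h_t).
\end{equation}

Write $\vp\preceq\psi$ if $\vp^{-1}\psi$ is generated by a non-negative Hamiltonian. This relation is reflexive, transitive and invariant under left and right multiplication, and $G$ is orderable if it is antisymmetric. By \eqref{eq:difference}, $h\le k$ implies $\vp^h\preceq\vp^k$. Define
\[
\rho(\vp)=\inf\{T\ge0:\ \vp\preceq R^T\}.
\]
Then $\rho$ is monotone and subadditive, and $\rho(\vp)\le|\vp|_\infty$. If $G$ is orderable, then
\begin{equation}\label{eq:rhoReeb}
\rho(R^T)=T\qquad(T\ge0).
\end{equation}
Indeed, $R^T\preceq R^S$ with $S<T$ would give $1\preceq R^t\preceq R^{T-S}\preceq1$, and hence $R^t=1$, for all $0\le t\le T-S$.

\subsection{Contact handlebodies}

A \emph{Weinstein domain} is a compact manifold $W^{2n}$ with a one-form $\lambda$ such that $d\lambda$ is symplectic and the Liouville field $Z$, defined by $\iota_Zd\lambda=\lambda$, points outward along $\partial W$ and satisfies $dF(Z)\ge c(|Z|^2+|dF|^2)$ for some Morse function $F$ and some $c>0$. The zeros of $Z$ are then hyperbolic and finite in number.

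\begin{definition}
A \emph{handlebody} is an embedded copy $A\subset M$ of $[-b,b]\times W$, where $(W,\lambda)$ is a Weinstein domain, on which $\beta=dz+\lambda$ is a positive multiple of $\alpha$. It is \emph{$\e$-slow} if, at every zero of $Z$, the eigenvalues of $DZ$ have real part at most $1+\e$.
\end{definition}

The vector field $Y=-z\partial_z-Z$ points into $A$ along the boundary. Its flow $\psi_\tau:A\to A$, $\tau\ge0$, satisfies $\psi_\tau^*\beta=e^{-\tau}\beta$. Since $\beta\wedge(d\beta)^n$ is a volume form,
\begin{equation}\label{eq:volume}
\operatorname{vol}\psi_\tau(A)\le Ce^{-(n+1)\tau}.
\end{equation}
The \emph{skeleton} of $A$ is the compact invariant set $L=\bigcap_\tau\psi_\tau(A)\subset\Int A$. It is the union of the stable manifolds of the zeros of $Z$, placed in $\{z=0\}$. At a zero, $DZ-\frac12I$ is infinitesimally symplectic, so the spectrum of $DZ$ is symmetric under $\mu\mapsto1-\mu$. The stable manifolds thus have dimension at most $n$, and $L$ satisfies the hypothesis of Lemma~\ref{lem:capacity}.

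\begin{proposition}\label{prop:cover}
For every $\e>0$ there are $\e$-slow handlebodies $A$ and $A'$ with $M=\Int A\cup\Int A'$.
\end{proposition}

This is deduced from Giroux's theorem in Appendix~\ref{app:cover}.

\section{The diameter of $\Cont(M)$ for closed contact manifolds}\label{sec:closed}

We prove the three parts of Theorem~\ref{thm:main} from the strongest norms to the weakest. Parts 1 and 2 both rely on Proposition~\ref{prop:away}.

\subsection{The case $(s-1)p\ge2n+1$}\label{sec:strong}

We follow \cite[Section~4.2]{BM}. Let $\mu=\alpha\wedge(d\alpha)^n$ and define the Jacobian by $\vp^*\mu=J_\vp\mu$. Since $\operatorname{div}_\mu X_h=(n+1)Rh$, an isotopy with Hamiltonian $h_t$ satisfies
\begin{equation}\label{eq:jac}
\big\|\partial_tJ_{\vp_t}^{1/q}\big\|_{L^q(\mu)}
=\frac{n+1}q\big\|(Rh_t)\circ\vp_t\cdot J_{\vp_t}^{1/q}\big\|_{L^q(\mu)}
=\frac{n+1}q\|Rh_t\|_{L^q(\mu)}.
\end{equation}
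If $(s-1)p\ge2n+1$, then \eqref{eq:critical} applied to $Rh_t$ gives
\[
\|J_\vp^{1/q}-1\|_{L^q(\mu)}\le Cq^{-1/p}|\vp|_{s,p}\qquad(q\ge p).
\]
Fix a handlebody $A$. Extend the Hamiltonian of $Y$ to $M$ and let $\vp$ be its flow for a time so long that $J_\vp\le2^{-q}$ on $A$. Then $|\vp|_{s,p}\ge cq^{1/p}\mu(A)^{1/q}$. Letting $q\to\infty$ proves part 3.

Taking $q=p$ in \eqref{eq:jac} also shows that, for every $s\ge1$, $|\vp|_{s,p}>0$ unless $\vp$ preserves $\mu$. This gives the positivity in Corollary~\ref{cor:EP}.

\subsection{Isotopies supported away from a skeleton}

In this subsection $A$ is an $\e$-slow handlebody and $\Lambda=1+3\e$.

\begin{lemma}\label{lem:derivatives}
Let $k\in C_c^\infty(\Int A)$ and let $u_\tau=k\circ\psi_\tau^{-1}$, extended by zero. Then
\[
|\nabla^ju_\tau|\le C_j\,e^{j\Lambda\tau}\|k\|_{C^j}\qquad(j\ge0,\ \tau\ge0).
\]
\end{lemma}

\begin{proof}
The statement does not depend on the Riemannian metric. Put $\kappa(x)=\max_{|v|=1}\langle-\nabla_vY,v\rangle$. At each zero of $Y$, the eigenvalues of $-\nabla Y$ have real part at most $1+\e$. We can therefore choose the metric so that $\kappa\le1+2\e$ at the zeros. Then $\kappa\le\Lambda$ on an open neighborhood $U$ of the zeros.

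The function $z^2+F$ is non-increasing along $Y$, and decreases at a rate bounded below on $A\setminus U$. So the total time that an orbit spends outside $U$ is uniformly bounded, and
\begin{equation}\label{eq:kappa}
\int_{\tau_1}^{\tau_2}\kappa(\psi_\tau(x))\,d\tau\le\Lambda(\tau_2-\tau_1)+C\qquad(x\in A,\ 0\le\tau_1\le\tau_2).
\end{equation}
Differentiate the equation $\partial_\tau u_\tau+Yu_\tau=0$ covariantly $j$ times. The tensor $(\partial_\tau+\nabla_Y)\nabla^ju_\tau$ is a sum of $j$ terms, in each of which $-\nabla Y$ acts on one index of $\nabla^ju_\tau$, and of terms of lower order with bounded coefficients. Thus $y_j(\tau)=|\nabla^ju_\tau|(\psi_\tau(x))$ satisfies
\[
y_j'\le j\,\kappa(\psi_\tau(x))\,y_j+C\sum_{i<j}y_i
\]
almost everywhere, and $y_0$ is constant. By induction, Gronwall's inequality and \eqref{eq:kappa},
\[
y_j(\tau)\le C\|k\|_{C^j}\Big(e^{j\Lambda\tau}+\int_0^\tau e^{j\Lambda(\tau-t)}e^{(j-1)\Lambda t}\,dt\Big)\le C\|k\|_{C^j}e^{j\Lambda\tau}.\qedhere
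\]
\end{proof}

\begin{corollary}\label{cor:box}
For $r\le1$, the skeleton $L$ can be covered by $Cr^{-d}$ balls of radius $r$, where $d=2n+1-\frac{n+1}\Lambda$.
\end{corollary}

\begin{proof}
Take $k=1$ on $L$. Then $u_\tau=1$ on $L$, $u_\tau=0$ outside $\psi_\tau(A)$, and $|\nabla u_\tau|\le Ce^{\Lambda\tau}$. So $\psi_\tau(A)$ contains the $ce^{-\Lambda\tau}$-neighborhood of $L$. By \eqref{eq:volume}, the $r$-neighborhood of $L$ has volume at most $Cr^{(n+1)/\Lambda}$. This bounds the size of a maximal $r$-separated subset of $L$.
\end{proof}

\begin{proposition}\label{prop:away}
Let $A,A'$ be as in Proposition~\ref{prop:cover}, and let $L$ be the skeleton of $A$. If $s\Lambda<1+\frac{n+1}p$, then $|\cdot|_{s,p}$ is bounded on the elements of $\tCont(M)$ supported in $M\setminus L$. For every $\e$, the same holds for $|\cdot|_\infty$.
\end{proposition}

The assertion about $|\cdot|_\infty$ is due to Hedicke and Shelukhin \cite{HS}. We prove both assertions together.

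\begin{proof}
Let $\|\cdot\|$ be the $W^{s,p}$-norm or the supremum norm, and let $|\cdot|$ be the associated length.

\emph{Step I: conjugation by $\psi_\tau$ shortens isotopies.}
Write $\alpha=e^w\beta$ on $A$. For $k\in C_c^\infty(\Int A)$ we have
\[
(\psi_\tau)_*k=e^{-\tau}e^w\cdot(e^{-w}k)\circ\psi_\tau^{-1}.
\]
By Lemma~\ref{lem:derivatives}, \eqref{eq:volume} and \eqref{eq:interp},
\begin{equation}\label{eq:decay}
\|(\psi_\tau)_*k\|\le Ce^{-\nu\tau}\|k\|_{C^m},
\end{equation}
where $\nu=1+\frac{n+1}p-s\Lambda>0$ for the Sobolev norm and $\nu=1$ for the supremum norm.

\emph{Step II: the contraction has bounded cost.}
Fix compact sets $K\subset\Int A$ and $K'\subset\Int A'$ with $M=K\cup K'$. Choose $k\in C_c^\infty(\Int A)$ equal to $\alpha(Y)$ on an open set $U\supset K$. Let $\sigma_\tau\in\tCont(M)$, $\tau\ge0$, be the flow of the time-dependent Hamiltonian $(\psi_\tau)_*k$. At time $\tau$ its vector field equals $Y$ on $\psi_\tau(U)$, so $\sigma_\tau=\psi_\tau$ on $U$. By \eqref{eq:decay},
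\[
|\sigma_\tau|\le\int_0^\infty\|(\psi_t)_*k\|\,dt=:D<\infty .
\]
In the same way we obtain $\sigma'_\tau$, with $|\sigma_\tau'|\le D'$, which agrees near $K'$ with the contraction $\psi'_\tau$ of $A'$.

\emph{Step III: conclusion.}
Let $\vp$ be generated by a Hamiltonian that vanishes on an open set $V\supset L$. Choose $\tau$ with $\psi_\tau(A)\subset V$. Then $\vp'=\sigma_\tau^{-1}\vp\sigma_\tau$ is generated by a Hamiltonian $h_t$ that vanishes near $K$, and so is supported in $K'$. The element $\sigma'_T\vp'(\sigma'_T)^{-1}$ is generated by $(\psi'_T)_*h_t$. By \eqref{eq:decay} for $A'$,
\[
|\vp|\le2D+2D'+Ce^{-\nu T}\max_t\|h_t\|_{C^m}.
\]
Letting $T\to\infty$ gives $|\vp|\le2D+2D'$.
\end{proof}

\subsection{The case $sp>n+1$}

Choose $\e$ so small that $2n+2-\frac{n+1}\Lambda<sp$, and let $L$ be as in Proposition~\ref{prop:away}. Put
\[
P=\bigcup_{0\le t\le1}R^t(L).
\]
By Corollary~\ref{cor:box}, $P$ can be covered by $Cr^{-d-1}$ balls of radius $r$, and $d+1<sp$. Hence Lemma~\ref{lem:trace} applies to $P$. The next lemma says that the values of a Hamiltonian on $P$ suffice to bound $\rho$.

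\begin{lemma}\label{lem:order}
There is a constant $C_1$ such that $\rho(\vp^h)\le C_1$ whenever $\int_0^1\max_P|h_t|\,dt<1$.
\end{lemma}

\begin{proof}
Choose a smooth function $c(t)>\max_P|h_t|$ such that $S(t)=\int_0^tc$ satisfies $S(1)<1$. There is a neighborhood $V$ of $P$ on which $h_t<c(t)$ for all $t\in[0,1]$. Let $0\le\chi\le1$ be supported in $V$ and equal to $1$ near $P$, and put
\[
k_t=\chi\,c(t)+(1-\chi)h_t\ \ge\ h_t .
\]
Since $k_t=c(t)$ near $P$, we have $\vp_t^k=R^{S(t)}$ on a fixed neighborhood of $L$ for all $t$. So $R^{-S(1)}\vp^k$ is supported in $M\setminus L$, and Proposition~\ref{prop:away} gives
\[
\rho(\vp^h)\le\rho(\vp^k)\le1+|R^{-S(1)}\vp^k|_\infty\le C_1 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
Suppose that $\int_0^1\|h_t\|_{W^{s,p}}\,dt\le\delta$. By Lemma~\ref{lem:trace} and Fubini's theorem, there is a single $a\in\Omega$ with
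\[
\int_0^1\max_{\gamma_a(P)}|h_t|\,dt\le C\delta .
\]
The element $\gamma_a^{-1}\vp^h\gamma_a$ is generated by $(\gamma_a^{-1})_*h_t$, which is $h_t\circ\gamma_a$ times a uniformly bounded function. If $\delta$ is a sufficiently small constant, Lemma~\ref{lem:order} applies to it. Therefore
\[
\rho(\vp^h)\le C_1+2\sup_{a\in\Omega}|\gamma_a|_\infty=:C_2 .
\]
An isotopy of length $\ell$ can be cut into at most $1+\ell/\delta$ pieces of length at most $\delta$. As $\rho$ is subadditive,
\[
\rho(\vp)\le C_2\big(1+|\vp|_{s,p}/\delta\big)\qquad\text{for all }\vp\in G.
\]
If $G$ is orderable, \eqref{eq:rhoReeb} yields $|R^T|_{s,p}\ge\delta T/C_2-\delta$, and we may assume $\delta\le1$.
\end{proof}

\subsection{The case $sp\le n+1$}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
It suffices to treat $\tCont(M)$. Choose $\e$ with $s\Lambda<1+\frac{n+1}p$, let $L$ be as in Proposition~\ref{prop:away}, and let $D_0$ be the bound given there.

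Let $\vp_t$ be any contact isotopy, with Hamiltonian $h_t$. Let $\chi$ equal $1$ on an open set $V\supset L$, and put
\[
k_t=h_t\cdot(\chi\circ\vp_t^{-1}).
\]
Then $\|k_t\|_{W^{s,p}}\le C_\vp\|\chi\|_{W^{s,p}}$, where $C_\vp$ depends on the isotopy but not on $\chi$. By Lemma~\ref{lem:capacity} we can choose $\chi$ so that $|\vp^k|_{s,p}\le1$.

Since $k_t=h_t$ on $\vp_t(V)$, the isotopies $\vp_t^k$ and $\vp_t$ agree on $V$. Hence $(\vp^k)^{-1}\vp$ is supported in $M\setminus L$, and $|\vp|_{s,p}\le1+D_0$.
\end{proof}

Together with Section~\ref{sec:strong}, this also proves Corollary~\ref{cor:EP}.

\section{The diameter of $\Cont(S^{2n+1})$}\label{sec:sphere}

In view of part 3 of Theorem~\ref{thm:main}, we assume throughout this section that
\[
\nu:=1-s+\frac{2n+1}p>0 .
\]

\subsection{Isotopies supported in a Darboux ball}

Let $\R^{2n+1}$ have coordinates $(w,z)$, $w=(x,y)\in\R^n\times\R^n$, and contact form $\alpha_0=dz-y\cdot dx$. The flow of a Hamiltonian $h$ with respect to $\alpha_0$ is given by
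\begin{equation}\label{eq:flow}
\dot x=-h_y,\qquad\dot y=h_x+y\,h_z,\qquad\dot z=h-y\cdot h_y .
\end{equation}
We identify $\R^{2n+1}$ with an open subset of $M$ by a fixed contact embedding; in this subsection $M$ is arbitrary. Hamiltonians are written with respect to $\alpha_0$. Passing to $\alpha$ multiplies them by a fixed smooth function, which does not affect estimates on a fixed compact set. Let $B_\ell$ be the open Euclidean ball of radius $\ell$ about $0$, and let $\delta_r(w,z)=(rw,r^2z)$.

\begin{lemma}\label{lem:dilate}
For every $\ell$ there is $D_\ell$ with the following property. For $0<r\le1$ there is $\sigma_r\in\tCont(M)$ with $\sigma_r=\delta_r$ on $B_\ell$ and $|\sigma_r|_{s,p}\le D_\ell$.
\end{lemma}

\begin{proof}
The flow $\delta_{e^{-\tau}}$ has Hamiltonian $x\cdot y-2z$ and maps $B_\ell$ into $B_{e^{-\tau}\ell}$. Let $\chi\in C_c^\infty(B_{2\ell})$ equal $1$ on $B_\ell$. The flow of
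\[
h_\tau=(x\cdot y-2z)\,\chi(e^\tau w,e^\tau z)
\]
then agrees with $\delta_{e^{-\tau}}$ on $B_\ell$. We have $|\nabla^jh_\tau|\le Ce^{(j-1)\tau}$, and the support has volume at most $Ce^{-(2n+1)\tau}$. By \eqref{eq:interp}, $\|h_\tau\|_{W^{s,p}}\le Ce^{-\nu\tau}$, which is integrable on $[0,\infty)$.
\end{proof}

Conjugation by $\delta_r$ replaces $h$ by $r^2h(w/r,z/r^2)$. Each $z$-derivative costs a factor $r^{-2}$, so Step I of Proposition~\ref{prop:away} is available only for $s<1+\frac{n+1}p$. To go further we restrict the dependence on $z$.

Call a Hamiltonian \emph{affine} if it has the form $h^0(w)+z\,h^1(w)$ with $h^0,h^1\in C_c^\infty(\R^{2n})$. Its flow is complete, because $w$ stays bounded along \eqref{eq:flow} and $|\dot z|\le C(1+|z|)$. Let $\mathcal A$ be the group of contactomorphisms of $\R^{2n+1}$ generated by these flows.

\begin{lemma}\label{lem:dense}
The time-one map of a compactly supported contact isotopy of $\R^{2n+1}$ is a limit of elements of $\mathcal A$, with all derivatives, uniformly on compact sets.
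\end{lemma}

The proof is in Appendix~\ref{app:dense}. Let $H_\ell$ be the group of homotopy classes, with fixed endpoints, of compactly supported contact isotopies of $B_\ell$. We measure its elements through their images in $\tCont(M)$.

\begin{lemma}\label{lem:conjugates}
For all $f,u\in H_\ell$ we have $|fuf^{-1}|_{s,p}\le|u|_{s,p}+4D_{2\ell}+3$.
\end{lemma}

\begin{proof}
Let $u=\vp^k$, with $k$ supported in $B_\ell$. If $g\in\mathcal A$ tends to the time-one map of $f$ as in Lemma~\ref{lem:dense}, then $g_*k_t\to f_*k_t$ in $C^\infty$, uniformly in $t$. By \eqref{eq:difference} we can therefore fix $g\in\mathcal A$ with $g(B_\ell)\subset B_{2\ell}$ and
\begin{equation}\label{eq:close}
|fuf^{-1}|_{s,p}\le|\vp^{g_*k}|_{s,p}+1 .
\end{equation}

The map $g$ is the endpoint of an isotopy $g_t$ generated by a time-dependent affine Hamiltonian $h_t^0(w)+z\,h_t^1(w)$. The sets $g_t(B_\ell)$ stay in some slab $\{|z|\le z_0\}$. Let $\theta\in C_c^\infty(\R)$ equal $1$ on $[-1,1]$, and let $g^r\in\tCont(M)$ be generated by
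\[
\big(r^2h_t^0(w/r)+z\,h_t^1(w/r)\big)\,\theta(z/r).
\]
The first factor is the Hamiltonian of $\delta_rg_t\delta_r^{-1}$. If $r^2z_0<r$, the trajectories that start in $\delta_r(B_\ell)$ do not see the cut-off, so $g^r=\delta_rg\delta_r^{-1}$ on $\delta_r(B_\ell)$.

The cut-off is at scale $r$ rather than $r^2$. The Hamiltonian is thus supported in a ball of radius $C_gr$, and its derivatives of order $j\le m$ are bounded by $C_gr^{1-j}$. By \eqref{eq:interp}, $|g^r|_{s,p}\le C_gr^\nu\le1$ for small $r$.

Let $\sigma_r$ be given by Lemma~\ref{lem:dilate} for $B_{2\ell}$. Then $\hat g=\sigma_r^{-1}g^r\sigma_r$ agrees with $g$ on $B_\ell$, and $|\hat g|_{s,p}\le2D_{2\ell}+1$. Since $\vp^{g_*k}=\hat gu\hat g^{-1}$, the claim follows from \eqref{eq:close}.
\end{proof}

\begin{proposition}\label{prop:ball}
For every $\ell$, $|\cdot|_{s,p}$ is bounded on $H_\ell$.
\end{proposition}

\begin{proof}
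We use the commutator identities of \cite{BIP}, in the form given for universal covers in \cite{CM}. The iterates of $(w,z)\mapsto(w/2,\,10\ell+(z-10\ell)/4)$ carry $B_\ell$ to pairwise disjoint sets. This map belongs to a contact flow under which the forward orbit of $B_\ell$ is bounded. Cutting off its Hamiltonian, we get $\ell'>\ell$ and $u\in H_{\ell'}$ such that the sets $u^j(B_\ell)$, $j\ge0$, are pairwise disjoint. Cutting off a translation in $z$, we get $\ell''>\ell'$ and $v\in H_{\ell''}$ with $v(B_{\ell'})\cap B_{\ell'}=\emptyset$. We compute in $H_{\ell''}$, where elements with disjoint supports commute.

Rybicki's theorem \cite[Theorem~11.2]{Ryb} states that, for a connected contact manifold, the universal cover of the identity component of the group of compactly supported contactomorphisms is perfect. So every $\vp\in H_\ell$ can be written as $\vp=[f_1,g_1]\cdots[f_N,g_N]$ with $f_i,g_i\in H_\ell$. Let $\vp_j$ be the product of the first $j$ commutators, write $c^{(j)}=u^jcu^{-j}$, and define elements of $H_{\ell'}$ by
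\[
\Phi=\prod_{j=1}^N\vp_j^{(N-j)},\qquad f=\prod_{j=1}^Nf_j^{(N-j+1)},\qquad g=\prod_{j=1}^Ng_j^{(N-j+1)} .
\]
Collecting the factors supported in each $u^j(B_\ell)$ gives $\Phi^{-1}u\Phi u^{-1}=\vp^{-1}[f,g]$, that is,
\[
\vp=[f,g]\cdot u\cdot\Phi^{-1}u^{-1}\Phi .
\]
Next, $vf^{-1}v^{-1}$ commutes with $g$. Hence $[f,g]=[(fvf^{-1})v^{-1},g]$, which is a product of four conjugates of $v^{\pm1}$.

Thus $\vp$ is a product of six conjugates of the fixed elements $u^{\pm1},v^{\pm1}$ by elements of $H_{\ell''}$. Lemma~\ref{lem:conjugates} bounds each of them.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sphere}}

The complement of a point in $M=S^{2n+1}$ is contactomorphic to $\R^{2n+1}$ \cite[Proposition~2.1.8]{Gei}. Fix contact embeddings $\iota,\iota':\R^{2n+1}\to M$ such that the image of $\iota'$ is the complement of $x_0=\iota(0)$. Fix $\ell$ with $M\setminus\iota(B_1)\subset\iota'(B_\ell)$.

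Let $\vp_t$ be any contact isotopy. The group $SU(n+1)$ acts transitively on $M$ by contactomorphisms. So there is a smooth path $u_t$ in $SU(n+1)$, starting at the identity, with $u_t(x_0)=\vp_t(x_0)$. As $SU(n+1)$ is compact and simply connected, the class $u\in\tCont(M)$ of this path has bounded length.

The isotopy $u_t^{-1}\vp_t$ fixes $x_0$, so it keeps a small neighborhood $V$ of $x_0$ inside $\iota(B_{1/2})$. Cutting off its Hamiltonian gives an isotopy $f_t$, supported in $\iota(B_1)$, that agrees with it on $V$. By Proposition~\ref{prop:ball}, $|f|_{s,p}$ is bounded.

The isotopy $g_t=f_t^{-1}u_t^{-1}\vp_t$ is the identity on $V$. Take $\sigma_r$ from Lemma~\ref{lem:dilate}, in the chart $\iota$, with $\sigma_r(\iota(B_1))\subset V$. Then $\sigma_r^{-1}g\sigma_r$ is supported in $\iota'(B_\ell)$, and its length is bounded by Proposition~\ref{prop:ball}. All five factors in
\[
\vp=u\cdot f\cdot\sigma_r\cdot(\sigma_r^{-1}g\sigma_r)\cdot\sigma_r^{-1}
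\]
are therefore bounded independently of $\vp$. \qed

\appendix

\section{Proof of Proposition~\ref{prop:cover}}\label{app:cover}

We first adjust the eigenvalues of a Liouville field. Local modifications of this kind are developed in \cite[Chapter~12]{CE}; we give a direct proof of the one we need.

\begin{lemma}\label{lem:slow}
Let $(W,\lambda)$ be a Weinstein domain and $\e>0$. There is $f\in C_c^\infty(\Int W)$, with arbitrarily small supremum norm, such that $(W,\lambda+df)$ is a Weinstein domain and all eigenvalues of its Liouville field at its zeros have real part at most $1+\e$.
\end{lemma}

\begin{proof}
We treat one zero at a time, in Darboux coordinates $v$ centered at it. Let $\mathcal E$ be the set of matrices $E\in\frac12I+\mathfrak{sp}(2n,\R)$ with no eigenvalue on the imaginary axis. Call a quadratic form $Q$ \emph{adapted} to $E$ if $dQ_v(Ev)>0$ for $v\ne0$. Every $E\in\mathcal E$ has an adapted form. Such a form is non-degenerate, and it is adapted to all nearby matrices. The Weinstein inequality holds near the zero exactly when the quadratic part $Q$ of $F$ is adapted to $E=DZ(0)$.

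For small $\delta$, let $0\le\chi\le1$ be a logarithmic cut-off: it equals $1$ near $0$, is supported in $\{|v|\le\delta\}$, and satisfies $|d\chi|\le\delta/|v|$. We use two moves.

(a) Suppose that $Q'$ is also adapted to $E$. Replace $F$ by $F'=F+\chi\,(Q'-Q)$. On $\{|v|\le\delta\}$,
\[
dF'(Z)=(1-\chi)\,dQ(Ev)+\chi\,dQ'(Ev)+O(\delta|v|^2)\ge c|v|^2 .
\]

(b) Suppose that $Q$ is also adapted to $E'\in\mathcal E$. Let $S$ be the quadratic form with $dS=\iota_{(E'-E)v}\,d\lambda$, and replace $\lambda$ by $\lambda+d(\chi S)$. On $\{|v|\le\delta\}$ the new Liouville field is
\[
Z'=(1-\chi)Ev+\chi E'v+O(\delta|v|).
\]
So $dF(Z')\ge c|v|^2$, and $DZ'(0)=E'$.

For small $\delta$ both moves preserve the Weinstein property, and $\chi S$ is uniformly small. A path in $\mathcal E$ can be divided into finitely many arcs, each with a common adapted form. Finitely many moves therefore replace $E$ by any matrix in its path component.

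Write $E=\frac12I+H$, and let $V_a$ be the real sum of the generalized eigenspaces of $H$ whose eigenvalues have real part $a$. The spaces $V_a$ and $V_{a'}$ are symplectically orthogonal unless $a+a'=0$. Let $N$ act on $V_a$ as multiplication by $\operatorname{sgn}(a)\max(|a|-\frac12-\e,0)$. This is an odd function of $a$, so $N\in\mathfrak{sp}(2n,\R)$. The path $E-tN$, $0\le t\le1$, stays in $\mathcal E$, and at $t=1$ all real parts of eigenvalues lie in $[-\e,1+\e]$.
\end{proof}

By the theorem of Giroux and Giroux--Mohsen \cite{Gir} (see also \cite{HH} and \cite[Section~7.3]{Gei}), $(M,\xi)$ is contactomorphic to the contact open book of a Weinstein domain $(W,\lambda)$ and an exact symplectomorphism equal to the identity near $\partial W$. Multiply $\lambda$ by a small constant, concentrate the monodromy in a short interval of angles, and put $\eta=\lambda|_{\partial W}$. The open book then has the following explicit description.

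\begin{itemize}
\item $M=M_0\cup(\partial W\times D^2)$, where $\theta:M_0\to\R/2\pi\mathbb Z$ is a bundle with fiber $W$, and $(r,\theta)$ are polar coordinates on the unit disc $D^2$.
\item On $M_0$, $\xi=\ker\beta$, and the Reeb field of $\beta$ satisfies $d\theta(R_\beta)>0$. Over $|\theta|\le2$ the bundle is $[-2,2]\times W$ and $\beta=d\theta+\lambda$.
\item On $\partial W\times D^2$, $\xi=\ker(\eta+r^2d\theta)$. The coordinates extend to a collar $r\ge1$ of $\partial M_0$, on which $\beta=d\theta+r^{-2}\eta$.
\end{itemize}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
We use a contact flow from one page to the opposite one, as in \cite{CM,HS}. Let $u(r)$ be smooth, with $u'>0$, $u=r$ near $0$ and $u=r^2$ near $1$. Let $X$ be the contact vector field whose Hamiltonian is $\cos\theta$ on $M_0$, with respect to $\beta$, and $u(r)\cos\theta$ on $\partial W\times D^2$, with respect to $\eta+r^2d\theta$. These definitions match, and $X$ is smooth. A direct computation gives
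\begin{align*}
\dot\theta&=\cos\theta\;d\theta(R_\beta)&&\text{on }M_0,\\
X&=\cos\theta\,\partial_\theta-\sin\theta\,Z&&\text{on }[-2,2]\times W,\\
\dot\theta&=\frac{u'(r)}{2r}\cos\theta,\qquad\dot r=\frac{u(r)}{2r}\sin\theta&&\text{on }\partial W\times(D^2\setminus\{0\}).
\end{align*}
Near $r=0$, the projection of $X$ to the disc is a constant vector in the direction $\theta=\pi/2$.

Let $A_\pm=\{|\theta\mp\pi/2|\le\frac1{10}\}\times W$. The field $X$ points into $A_+$ along its boundary. We claim that every orbit starting outside $\Int A_-$ enters $\Int A_+$. If it starts on $\{\theta=-\pi/2\}$ or on $\{r=0\}$, it lies in $\partial W\times D^2$, crosses $r=0$ in finite time, and continues along $\{\theta=\pi/2\}$. Every other orbit avoids $r=0$ and satisfies $\dot\theta=c\cos\theta$, with $c$ bounded below by a positive constant, so $\theta\to\pi/2$. Once $\theta$ is close to $\pi/2$, $r$ increases at a definite rate until the orbit is in the interior of $M_0$. This proves the claim.

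By compactness, the flow $\Psi$ of $X$ for a sufficiently long time maps $M\setminus\Int A_-$ into $\Int A_+$. Thus $M=\Int A_-\cup\Psi^{-1}(\Int A_+)$.

Finally, take $f$ from Lemma~\ref{lem:slow} with $|f|<\frac1{10}$, and put $z_\pm=\theta\mp\pi/2-f$. Then $\beta=dz_\pm+(\lambda+df)$. The sets $\hat A_\pm=\{|z_\pm|\le\frac15\}\subset[-2,2]\times W$ are therefore $\e$-slow handlebodies, and they contain $A_\pm$. We take $A=\hat A_-$ and $A'=\Psi^{-1}(\hat A_+)$.
\end{proof}

\section{Proof of Lemma~\ref{lem:dense}}\label{app:dense}

We pass from a Lie algebra to a group in the manner of Anders\'en--Lempert theory \cite{AL}. Let $\mathcal C$ be the set of smooth Hamiltonians on $\R^{2n+1}$ whose flow is complete and lies in $\mathcal A$. It contains the affine Hamiltonians, and it is invariant under scalar multiplication and under $g_*$ for $g\in\mathcal A$. Let $\mathcal V$ be the closure of its linear span, for convergence of all derivatives on compact sets.

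\emph{Step I: $\mathcal V=C^\infty(\R^{2n+1})$.}
The space $\mathcal V$ is invariant under $g_*$ for $g\in\mathcal A$. Differentiating along the flow of an affine Hamiltonian $h$, we see that it is invariant under
\[
k\longmapsto\{h,k\}=X_hk-k\,h_z .
\]
As $\mathcal V$ is closed, this also holds for $h=zx_1$, which is a limit of affine Hamiltonians. For the same reason $\mathcal V$ contains $c(w)$ for every smooth $c$. By \eqref{eq:flow},
\[
\{zx_1,\ z^jc(w)\}=z^{j+1}\,\partial_{y_1}c+z^j\,x_1\big(y\cdot c_y+(j-1)c\big).
\]
Every smooth function of $w$ has the form $\partial_{y_1}c$. By induction on $j$, $\mathcal V$ contains all functions $z^jc(w)$. In particular it contains the polynomials, which are dense.

\emph{Step II: approximation of flows.}
Freezing the Hamiltonian on short time intervals, we approximate the given map by a finite composition of time-one maps of autonomous, compactly supported Hamiltonians. Composition is continuous, so it suffices to approximate one such map $\vp_1^k$ on a given compact set $K$.

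By Step I, $k$ is a limit of finite sums $k_1+\dots+k_N$ with $k_i\in\mathcal C$. If the sum is close enough to $k$, its flow exists near $K$ up to time one, and its time-one map is as close to $\vp_1^k$ as we wish, with any prescribed number of derivatives. By the Lie--Trotter formula, this time-one map is the limit on $K$, with all derivatives, of
\[
\big(\vp^{k_1}_{1/j}\circ\dots\circ\vp^{k_N}_{1/j}\big)^j\in\mathcal A
\]
as $j\to\infty$. \qed

{\footnotesize
\begin{thebibliography}{99}

\bibitem{AL} E.~Anders\'en and L.~Lempert, On the group of holomorphic automorphisms of $\mathbb C^n$, \emph{Invent. Math.} 110 (1992).

\bibitem{Arn} V.~Arnold, Sur la g\'eom\'etrie diff\'erentielle des groupes de Lie de dimension infinie et ses applications \`a l'hydrodynamique des fluides parfaits, \emph{Ann. Inst. Fourier} 16 (1966).

\bibitem{BM} M.~Bauer and C.~Maor, Can we run to infinity? The diameter of the diffeomorphism group with respect to right-invariant Sobolev metrics, \emph{Calc. Var. Partial Differential Equations} 60 (2021), article 54.

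\bibitem{BS} M.~Brandenbursky and E.~Shelukhin, The $L^p$-diameter of the group of area-preserving diffeomorphisms of $S^2$, \emph{Geom. Topol.} 21 (2017).

\bibitem{BIP} D.~Burago, S.~Ivanov and L.~Polterovich, Conjugation-invariant norms on groups of geometric origin, \emph{Adv. Stud. Pure Math.} 52 (2008).

\bibitem{CN} V.~Chernov and S.~Nemirovski, Non-negative Legendrian isotopy in $ST^*M$, \emph{Geom. Topol.} 14 (2010).

\bibitem{CE} K.~Cieliebak and Y.~Eliashberg, \emph{From Stein to Weinstein and Back}, Amer. Math. Soc., 2012.

\bibitem{CM} S.~Courte and P.~Massot, Contactomorphism groups and Legendrian flexibility, arXiv:1803.07997.

\bibitem{EP15} D.~G.~Ebin and S.~C.~Preston, Riemannian geometry of the contactomorphism group, \emph{Arnold Math. J.} 1 (2015).

\bibitem{EKP} Y.~Eliashberg, S.~S.~Kim and L.~Polterovich, Geometry of contact transformations and domains: orderability versus squeezing, \emph{Geom. Topol.} 10 (2006).

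\bibitem{EP93} Y.~Eliashberg and L.~Polterovich, Bi-invariant metrics on the group of Hamiltonian diffeomorphisms, \emph{Internat. J. Math.} 4 (1993).

\bibitem{EP00} Y.~Eliashberg and L.~Polterovich, Partially ordered groups and geometry of contact transformations, \emph{Geom. Funct. Anal.} 10 (2000).

\bibitem{ER} Y.~Eliashberg and T.~Ratiu, The diameter of the symplectomorphism group is infinite, \emph{Invent. Math.} 103 (1991).

\bibitem{FPR} M.~Fraser, L.~Polterovich and D.~Rosen, On Sandon-type metrics for contactomorphism groups, \emph{Ann. Math. Qu\'ebec} 42 (2018).

\bibitem{Gei} H.~Geiges, \emph{An Introduction to Contact Topology}, Cambridge Univ. Press, 2008.

\bibitem{Gir} E.~Giroux, G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures, \emph{Proc. ICM Beijing 2002}, Vol.~II.

\bibitem{Hed} J.~Hedicke, Lorentzian distance functions in contact geometry, \emph{J. Topol. Anal.} 16 (2024).

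\bibitem{HS} J.~Hedicke and E.~Shelukhin, Non-orderability and the contact Hofer norm, arXiv:2411.19887.

\bibitem{HH} K.~Honda and Y.~Huang, Convex hypersurface theory in contact topology, arXiv:1907.06025.

\bibitem{JM} R.~L.~Jerrard and C.~Maor, Geodesic distance for right-invariant metrics on diffeomorphism groups: critical Sobolev exponents, \emph{Ann. Global Anal. Geom.} 56 (2019).

\bibitem{Pee} J.~Peetre, Espaces d'interpolation et th\'eor\`eme de Soboleff, \emph{Ann. Inst. Fourier} 16 (1966).

\bibitem{Ryb} T.~Rybicki, Commutators of contactomorphisms, \emph{Adv. Math.} 225 (2010).

\bibitem{She} E.~Shelukhin, The Hofer norm of a contactomorphism, \emph{J. Symplectic Geom.} 15 (2017).

\bibitem{Shn} A.~I.~Shnirelman, On the geometry of the group of diffeomorphisms and the dynamics of an ideal incompressible fluid, \emph{Mat. Sb.} 128 (1985).

\bibitem{Tri} H.~Triebel, \emph{Interpolation Theory, Function Spaces, Differential Operators}, North-Holland, 1978.

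\end{thebibliography}
}

\end{document}
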